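\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SG}{\mathrm{SG}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\trace}{Trace}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{deft}{Definition}

\begin{document}
\title[Szeg\H{o} limit theorems on the gasket]{A short proof of the Szeg\H{o} limit theorems on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Szeg\H{o} limit theorems of Okoudjou, Rogers and Strichartz on the Sierpi\'nski gasket, with better error exponents. A dimension count gives each eigenspace of the Laplacian an orthonormal basis that treats all cells of the same size alike. Jensen's inequality then traps the log-determinant between two Darboux sums. No description of the eigenfunctions or of the multiplicities is needed.
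\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $[f]$ for multiplication by a positive continuous function $f$ on the circle, and $P_n$ for the orthogonal projection onto the span of $1,e^{i\theta},\dots,e^{in\theta}$. Szeg\H{o}'s first limit theorem states that
\[
\lim_{n\to\infty}\tfrac{1}{n+1}\log\det P_n[f]P_n=\tfrac{1}{2\pi}\int_0^{2\pi}\log f(\theta)\,d\theta .
\]
More generally, the eigenvalues of $P_n[f]P_n$ are asymptotically distributed like the values of $f$; see \cite{GS}. Versions for spectral projections on manifolds can be found in \cite{LS,Wi}.

Okoudjou, Rogers and Strichartz \cite{ORS} found the counterpart of this theorem on the Sierpi\'nski gasket $\SG$. Let $P$ project onto a $d$-dimensional space which is either one eigenspace of the Dirichlet Laplacian or the sum of all eigenspaces up to a cutoff $\Lambda$. Their result is that
\begin{equation}\label{eq:szego}
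\tfrac1d\log\det P[f]P\longrightarrow\int_{\SG}\log f\,d\mu\qquad(d\to\infty)
\end{equation}
for every positive continuous $f$. When $f$ is H\"older continuous of order $\alpha$ in the resistance metric, they bound the error by $O(d^{-\beta})$ in the first case and by $O(d^{-\tilde\beta})$ in the second, where
\begin{equation}\label{eq:exponents}
s=\frac{\alpha\log(5/3)}{\log3},\qquad \rho=1-\frac{\log2}{\log3},\qquad
\beta=\frac{s}{1+s},\qquad\tilde\beta=\rho\beta .
\end{equation}

The argument in \cite{ORS} starts from the full classification of the spectrum into three series, with their multiplicities and explicit bases of eigenfunctions. It approximates $f$ by a step function, splits each matrix into localized and non-localized blocks, sorts the eigenvalues by generation of birth, and optimizes the scale of the step function. Ionescu, Okoudjou and Rogers \cite{IOR} extended the limit theorems to pseudodifferential operators, using the same classification and block decomposition.

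The proof given here does without these steps. Its core is Proposition~\ref{prop:basis}, which builds a basis of any eigenspace by induction, and Lemma~\ref{lem:darboux}, which applies Jensen's inequality twice. These suffice for a single eigenspace. For the cutoff we need one further fact, an upper bound for the number of \emph{distinct} eigenvalues. That bound follows from the list of eigenvalues in \cite{FS}, but we prove it too, so that only the basic properties of the energy form are quoted. The method yields the exponents $\min(s,1)>\beta$ and $\min(s,\rho)>\tilde\beta$, up to a logarithm in the borderline cases.

The ingredients have well-known sources. Copying a joint Dirichlet--Neumann eigenfunction into a cell is the idea of Barlow and Kigami \cite{BK}, who also linked such eigenfunctions to large multiplicities; their abundance was studied in \cite{Ki98,Sa}. Counting by decoupling the cells goes back to \cite{KL}, and our basis has the form of the wavelet bases in \cite{MP}. The proof of Proposition~\ref{prop:count} is the easy half of the spectral decimation method \cite{RT,FS}. The two Jensen inequalities are those of Berezin and Lieb \cite{Be,Li}, a standard tool for Szeg\H{o} theorems \cite{LS}. Our contribution is the use of a basis adapted to all scales at once, which makes those two inequalities sufficient.

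Section~\ref{sec:analysis} fixes notation and proves the two facts about the spectrum. Section~\ref{sec:single} treats one eigenspace and Section~\ref{sec:general} treats the cutoff. In Section~\ref{sec:equi} the logarithm is replaced by an arbitrary continuous function.

\section{Analysis on the Sierpi\'nski gasket}\label{sec:analysis}

\subsection{Basic features}
Let $V_0=\{p_1,p_2,p_3\}$ be the vertices of an equilateral triangle, and let $\SG$ be the attractor of the maps $F_i(x)=(x+p_i)/2$. For a word $w$ of length $|w|=N\ge0$, put $F_w=F_{w_1}\circ\dots\circ F_{w_N}$. The connected set $F_w(\SG)$ is an \emph{$N$-cell}, and the probability measure $\mu$ gives it mass $3^{-N}$. Put $V_N=\bigcup_{|w|=N}F_w(V_0)$, and write $x\sim_Ny$ if $x,y$ are distinct corners of one $N$-cell. Distinct $N$-cells meet only at corners, and each point of $V_N\setminus V_0$ lies in exactly two of them.

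All functions are real, and $\ip{\cdot}{\cdot}$ is the inner product of $L^2(\mu)$. Let $\E$ be the standard energy form, $\D\subset C(\SG)$ its domain, and $\D_0=\{u\in\D:u|_{V_0}=0\}$. We use the following facts from its construction \cite{Ki01,St}.

\begin{enumerate}
\item[(E1)] For each $N$, a continuous $u$ is in $\D$ if and only if $u\circ F_w\in\D$ for all $|w|=N$, and
$\E(u,v)=(5/3)^N\sum_{|w|=N}\E(u\circ F_w,v\circ F_w)$.
Both $\E$ and $\mu$ are invariant under the symmetries of the triangle.
\item[(E2)] The harmonic functions $h_i\in\D$ with $h_i(p_j)=\delta_{ij}$ are nonnegative, and $\E(u,h_i)=2u(p_i)-\sum_{j\ne i}u(p_j)$ for all $u\in\D$.
\item[(E3)] The Dirichlet Laplacian $-\Delta$, which is the self-adjoint operator of the form $(\E,\D_0)$, has a compact inverse $G$. Its lowest eigenvalue is denoted by $\lambda_*>0$.
\item[(E4)] An $N$-cell has diameter $O((3/5)^N)$ in the resistance metric.
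\end{enumerate}

For continuous $g$, let $\omega_N(g)$ be the largest value of $\max_Cg-\min_Cg$ over all $N$-cells $C$. Then $\omega_N(g)$ decreases to $0$. If $g$ is H\"older continuous of order $\alpha$ in the resistance metric, (E4) gives $\omega_N(g)=O(3^{-sN})$, with $s$ as in \eqref{eq:exponents}.

\subsection{The Laplacian and its eigenspaces}
Put $q_\lambda(u,v)=\E(u,v)-\lambda\ip uv$. By (E1) and the self-similarity of $\mu$,
\begin{equation}\label{eq:selfsim}
q_\lambda(u,v)=(5/3)^N\sum_{|w|=N}q_{\lambda/5^N}(u\circ F_w,v\circ F_w).
\end{equation}
For $|w|=N$, let $S_wu$ equal $3^{N/2}u\circ F_w^{-1}$ on $F_w(\SG)$ and $0$ elsewhere. These operators are isometries of $L^2(\mu)$ with mutually orthogonal ranges. They map $\D_0$ into itself, and $S_iS_w=S_{iw}$. From \eqref{eq:selfsim},
\begin{equation}\label{eq:copy}
q_\lambda(S_wu,v)=(5/\sqrt3)^N\,q_{\lambda/5^N}(u,v\circ F_w)\qquad(u\in\D_0,\ v\in\D).
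\end{equation}
For every $\lambda>0$ define
\begin{align*}
E_\lambda&=\{u\in\D_0:\ q_\lambda(u,v)=0\text{ for all }v\in\D_0\},\\
K_\lambda&=\{u\in\D_0:\ q_\lambda(u,v)=0\text{ for all }v\in\D\}.
\end{align*}
Thus $E_\lambda$ is the eigenspace of $-\Delta$, equal to $\{0\}$ if $\lambda$ is not an eigenvalue. Its subspace $K_\lambda$ consists of the eigenfunctions that also satisfy the Neumann condition.

\begin{prop}\label{prop:basis}
Each $E_\lambda$ has an orthonormal basis of the form
\[
\{S_w\varphi:\ N\ge0,\ |w|=N,\ \varphi\in B_N\},
\]
where $B_N\subset E_{\lambda/5^N}$ has at most $12$ elements.
\end{prop}

\begin{proof}
By \eqref{eq:copy}, $S_iK_{\lambda/5}\subset K_\lambda$. Hence
\[
Y:=S_1K_{\lambda/5}\oplus S_2K_{\lambda/5}\oplus S_3K_{\lambda/5}\subset K_\lambda\subset E_\lambda .
\]
If $v\in E_\lambda$ vanishes at the three points of $V_1\setminus V_0$, then \eqref{eq:copy} shows that its three pieces $v\circ F_i$ lie in $E_{\lambda/5}$. Also $K_{\lambda/5}$ has codimension at most $3$ in $E_{\lambda/5}$, because $\D_0$ has codimension $3$ in $\D$. Therefore
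\[
\dim E_\lambda\le3+3\dim E_{\lambda/5}\le12+3\dim K_{\lambda/5}=12+\dim Y .
\]

We show that both $E_\lambda$ and $K_\lambda$ have bases of the stated form, by induction from $\lambda/5$ to $\lambda$. For $\lambda<\lambda_*$ both spaces are zero. Given such a basis of $K_{\lambda/5}$, apply $S_1,S_2,S_3$ to it. The result is an orthonormal basis of $Y$, in which the old $B_N$ has become $B_{N+1}$. Complete it to an orthonormal basis of $E_\lambda$, or of $K_\lambda$, and let $B_0$ consist of the added functions, of which there are at most $12$.
\end{proof}

\subsection{The number of distinct eigenvalues}
The next bound is not needed for a single eigenspace. A reader who accepts the list of eigenvalues in \cite{FS} may skip its proof.

\begin{prop}\label{prop:count}
The number $n(\Lambda)$ of distinct eigenvalues of $-\Delta$ in $(0,\Lambda]$ is at most $C\Lambda^{\log2/\log5}$ for all $\Lambda>0$.
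\end{prop}

\begin{proof}
Let $Z_m$ be the set of real $z$ for which some nonzero function $u$ on $V_m$, vanishing on $V_0$, satisfies
\begin{equation}\label{eq:graph}
z\,u(x)=\sum_{y\sim_mx}u(y)\qquad(x\in V_m\setminus V_0).
\end{equation}

\emph{Step 1: $\#Z_m<3\cdot2^m$.} Let $m\ge1$, and let $u$ be such a function with $z\notin\{2,-1,-2\}$. In an $(m-1)$-cell, let $c_i$ be the values of $u$ at the corners and $e_i$ its values at the opposite midpoints. Put $c=\sum c_i$ and $e=\sum e_i$. At the midpoints, \eqref{eq:graph} reads $(z+1)e_i=c+e-c_i$, and summing gives $(z-2)e=2c$. So $u$ cannot vanish on all of $V_{m-1}$, and
\[
(z-2)(z+1)(e_2+e_3)=2zc_1+(z+2)(c_2+c_3).
\]
Add this identity over the two $(m-1)$-cells at a point $x\in V_{m-1}\setminus V_0$, with $x$ as the first corner, and use \eqref{eq:graph} at $x$. Since $z(z-2)(z+1)-4z=z(z-3)(z+2)$, we get
\[
z(z-3)\,u(x)=\sum_{y\sim_{m-1}x}u(y).
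\]
Thus $z(z-3)\in Z_{m-1}$, and $\#Z_m\le2\,\#Z_{m-1}+3$. As $Z_0$ is empty, $\#Z_m\le3(2^m-1)$.

\emph{Step 2: the eigenvalues below a fixed multiple of $5^m$ inject into $Z_m$.} For $|t|<\lambda_*$, symmetry shows that $\ip{(I-tG)^{-1}h_j}{h_i}$ takes one value $a(t)$ for $i=j$ and one value $b(t)$ for $i\neq j$. The function
\[
z(t)=\frac{4-2t\,a(t)}{1+t\,b(t)}
\]
is analytic near $0$, and $z'(0)=-2\ip{h_1}{h_1}-4\ip{h_1}{h_2}<0$. Fix $t_0\in(0,\lambda_*)$ such that $1+tb(t)>0$ and $z$ is injective on $[0,t_0]$.

Let $0\neq u\in E_\lambda$ with $t=\lambda/5^m\le t_0$. Let $|w|=m$ and $\varphi=u\circ F_w$. By \eqref{eq:copy}, $q_t(\varphi,v)=0$ for all $v\in\D_0$. By (E2) and (E3) this means $\varphi-\sum_j\varphi(p_j)h_j=tG\varphi$, that is,
\[
\varphi=\sum_j\varphi(p_j)(I-tG)^{-1}h_j .
\]
Consequently $u|_{V_m}\ne0$, and
\[
q_t(\varphi,h_i)=(2-ta(t))\varphi(p_i)-(1+tb(t))\sum_{j\ne i}\varphi(p_j).
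\]
For $x\in V_m\setminus V_0$, let $\psi\in\D_0$ be harmonic on each $m$-cell, equal to $1$ at $x$ and to $0$ on the rest of $V_m$. Expanding $q_\lambda(u,\psi)=0$ by \eqref{eq:selfsim} gives \eqref{eq:graph} with $z=z(t)$. So $\lambda\mapsto z(\lambda/5^m)$ is the required injection, and $n(5^mt_0)<3\cdot2^m$ for all $m\ge0$. Since $n$ is nondecreasing and vanishes on $(0,t_0]$, the proposition follows.
\end{proof}

\section{The Szeg\H{o} theorem for one eigenspace}\label{sec:single}

\subsection{Darboux sums}
Throughout, $P[f]P$ is regarded as an operator on the range of $P$.

\begin{deft}
An orthonormal basis $u_1,\dots,u_d$ of a subspace $X\subset L^2(\mu)$ is \emph{balanced} if there are cells $C_1,\dots,C_d$, with $u_k$ supported in $C_k$, such that every $N$-cell occurs in this list the same number $k_N$ of times. In that case $d=\sum_N3^Nk_N$, and for continuous $g$ we put
\[
\varepsilon_X(g)=\frac1d\sum_{N\ge0}3^Nk_N\,\omega_N(g).
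\]
\end{deft}

The basis in Proposition~\ref{prop:basis} is balanced, with $k_N=\#B_N\le12$.

\begin{lemma}\label{lem:darboux}
Let $P$ be the orthogonal projection onto a space $X$ with a balanced basis. Let $f$ be continuous on $\SG$, and let $\Phi$ be continuous and concave on the interval $f(\SG)$. Then
\[
\Bigl|\tfrac1d\trace\Phi(P[f]P)-\int_{\SG}\Phi\circ f\,d\mu\Bigr|\le\varepsilon_X(\Phi\circ f).
\]
\end{lemma}

\begin{proof}
Put $g=\Phi\circ f$. Let $v_1,\dots,v_d$ be an orthonormal basis of eigenvectors of $P[f]P$, with eigenvalues $\sigma_l=\int fv_l^2\,d\mu\in f(\SG)$. Since $\int fu_k^2\,d\mu=\sum_l\ip{u_k}{v_l}^2\sigma_l$, Jensen's inequality gives
\[
\int gv_l^2\,d\mu\le\Phi(\sigma_l),\qquad
\sum_l\ip{u_k}{v_l}^2\Phi(\sigma_l)\le\Phi\Bigl(\int fu_k^2\,d\mu\Bigr).
\]
Sum the first inequality over $l$, using $\sum v_l^2=\sum u_k^2$, and the second over $k$. This gives
\[
\sum_k\int gu_k^2\,d\mu\le\trace\Phi(P[f]P)\le\sum_k\Phi\Bigl(\int fu_k^2\,d\mu\Bigr).
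\]
Each $u_k^2\,d\mu$ is a probability measure on the connected set $C_k$, so $\int fu_k^2\,d\mu\in f(C_k)$. Hence the trace lies in the interval
\begin{equation}\label{eq:interval}
\Bigl[\ \sum_k\min_{C_k}g,\ \ \sum_k\max_{C_k}g\ \Bigr],
\end{equation}
whose length is at most $d\,\varepsilon_X(g)$. Because the basis is balanced, the averages of $g$ over $C_1,\dots,C_d$ add up to $\sum_Nk_N3^N\int g\,d\mu=d\int g\,d\mu$. So this number lies in \eqref{eq:interval} as well.
\end{proof}

We will bound $\varepsilon_X(g)$ by sums of the form
\[
W_{r,m}(g)=\sum_{N=0}^m3^{-r(m-N)}\omega_N(g),\qquad r>0 .
\]
Since $\omega_N(g)\to0$, we have $W_{r,m}(g)\to0$ as $m\to\infty$ for every continuous $g$. If $\omega_N(g)=O(3^{-sN})$, summing a geometric series gives
\begin{equation}\label{eq:geom}
W_{r,m}(g)=
\begin{cases}O(3^{-m\min(s,r)}),&s\ne r,\\ O(m\,3^{-mr}),&s=r.\end{cases}
\end{equation}

\subsection{The limit theorem}
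Let $P_j$ be the projections onto any sequence of eigenspaces of $-\Delta$ whose dimensions $d_j$ tend to infinity. This includes the $5$- and $6$-series eigenspaces with generation of birth $j$, which are the ones considered in \cite[Theorem 1]{ORS}.

\begin{thm}\label{thm:single}
For every positive continuous $f$ on $\SG$,
\[
\lim_{j\to\infty}\tfrac1{d_j}\log\det P_j[f]P_j=\int_{\SG}\log f\,d\mu .
\]
If $f$ is H\"older continuous of order $\alpha$ in the resistance metric, the error is $O(d_j^{-\min(s,1)})$, with an extra factor $\log d_j$ if $s=1$. In particular it is $O(d_j^{-\beta})$.
\end{thm}

\begin{proof}
Let $X$ be the range of $P_j$, with the basis from Proposition~\ref{prop:basis}, and let $3^m\le d_j<3^{m+1}$. The weights $3^Nk_N/d_j$ add up to $1$, so the terms with $N\ge m$ contribute at most $\omega_m(g)$ to $\varepsilon_X(g)$. Each remaining weight is at most $12\cdot3^{N-m}$. Thus
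\begin{equation}\label{eq:epssingle}
\varepsilon_X(g)\le12\,W_{1,m}(g).
\end{equation}
Lemma~\ref{lem:darboux} with $\Phi=\log$ now gives the limit. If $f$ is H\"older continuous, so is $\log f$, because $\min f>0$. The rate then follows from \eqref{eq:geom}. Finally, $\beta<\min(s,1)$.
\end{proof}

\section{The general Szeg\H{o} theorem}\label{sec:general}

Let $P_\Lambda$ be the projection onto $X_\Lambda=\bigoplus_{\lambda\le\Lambda}E_\lambda$, and put $d_\Lambda=\dim X_\Lambda$. The following result contains \cite[Theorem 2]{ORS}.

\begin{thm}\label{thm:general}
For every positive continuous $f$ on $\SG$,
\[
\lim_{\Lambda\to\infty}\tfrac1{d_\Lambda}\log\det P_\Lambda[f]P_\Lambda=\int_{\SG}\log f\,d\mu .
\]
If $f$ is H\"older continuous of order $\alpha$ in the resistance metric, the error is $O(d_\Lambda^{-\min(s,\rho)})$, with an extra factor $\log d_\Lambda$ if $s=\rho$. In particular it is $O(d_\Lambda^{-\tilde\beta})$.
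\end{thm}

\begin{proof}
Let $5^m\lambda_*\le\Lambda<5^{m+1}\lambda_*$. The bases from Proposition~\ref{prop:basis} together form a balanced basis of $X_\Lambda$. An eigenvalue $\lambda$ contributes at most $12$ to $k_N$, and contributes nothing unless $\lambda/5^N$ is also an eigenvalue. So $k_N=0$ for $N>m$, and by Proposition~\ref{prop:count},
\[
k_N\le12\,n(\Lambda/5^N)\le C\,2^{m-N}\qquad(0\le N\le m).
\]
In particular $d_\Lambda=\sum_N3^Nk_N\le3C\cdot3^m$.

For a lower bound, take $0\ne\varphi\in E_{\lambda_*}$. By \eqref{eq:copy}, $\E(u,u)=5^m\lambda_*\ip uu$ on the span of the $3^m$ functions $S_w\varphi$ with $|w|=m$. The min--max principle gives $d_\Lambda\ge3^m$. Since $2/3=3^{-\rho}$, we conclude that
\begin{equation}\label{eq:epsgeneral}
\varepsilon_{X_\Lambda}(g)\le C\sum_{N=0}^m(2/3)^{m-N}\omega_N(g)=C\,W_{\rho,m}(g).
\end{equation}
Apply Lemma~\ref{lem:darboux} with $\Phi=\log$, and then \eqref{eq:geom}, recalling that $d_\Lambda$ is comparable to $3^m$. Finally, $\tilde\beta=\rho s/(1+s)<\min(s,\rho)$.
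\end{proof}

\begin{rem}\label{rem:block}
In \cite[Section 4]{ORS}, the operator $P_\Lambda[f]P_\Lambda$ is treated as block diagonal, with one block for each eigenvalue. In general it is not. If it were for all $\Lambda$, then $[f]$ would map the ground state to a multiple of itself, forcing $f$ to be constant. Theorem~\ref{thm:general} concerns the full operator. It holds for the block diagonal part too: apply Lemma~\ref{lem:darboux} to each $E_\lambda$ and add, which gives the same bound $\varepsilon_{X_\Lambda}(\log f)$.
\end{rem}

\begin{rem}
For $\alpha=1$, Theorems~\ref{thm:single} and~\ref{thm:general} give the exponents $s\approx0.465$ and $\rho\approx0.369$, compared with $\beta\approx0.317$ and $\tilde\beta\approx0.117$. We do not claim that the new exponents are optimal.
\end{rem}

\section{Equally distributed sequences}\label{sec:equi}

The same estimates give \cite[Theorems 3 and 4]{ORS}, without the assumption that $f$ is positive.

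\begin{thm}\label{thm:equi}
Let $P$ run through the projections $P_j$ as $j\to\infty$, or through $P_\Lambda$ as $\Lambda\to\infty$, and let $d$ be its rank. Let $f$ be continuous on $\SG$, and let $\sigma_1,\dots,\sigma_d$ be the eigenvalues of $P[f]P$. For every continuous $\Phi$ on $f(\SG)$,
\begin{equation}\label{eq:equi}
\frac1d\sum_{k=1}^d\Phi(\sigma_k)\longrightarrow\int_{\SG}\Phi\circ f\,d\mu .
\end{equation}
There are also points $x_1,\dots,x_d\in\SG$, depending only on $P$, such that $\{\sigma_k\}$ and $\{f(x_k)\}$ are equally distributed. That is, for all such $f$ and $\Phi$,
\[
\frac1d\sum_{k=1}^d\bigl[\Phi(\sigma_k)-\Phi(f(x_k))\bigr]\longrightarrow0 .
\]
\end{thm}

\begin{proof}
Let $X$ be the range of $P$. By \eqref{eq:epssingle} and \eqref{eq:epsgeneral}, $\varepsilon_X(g)\to0$ for every continuous $g$. So Lemma~\ref{lem:darboux} gives \eqref{eq:equi} for concave $\Phi$. On a compact interval every polynomial is a difference of two concave polynomials. Both sides of \eqref{eq:equi} are linear in $\Phi$ and bounded by $\sup|\Phi|$, so the Weierstrass theorem gives \eqref{eq:equi} in general.

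Now choose any $x_k\in C_k$, and put $g=\Phi\circ f$. Both $\sum_kg(x_k)$ and $d\int g\,d\mu$ lie in the interval \eqref{eq:interval}. Hence $\frac1d\sum_kg(x_k)\to\int g\,d\mu$, and the second assertion follows from the first.
\end{proof}

\end{document}
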